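\documentclass[aps,pra,a4paper,notitlepage,eqsecnum,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{On the shortest duration of energy, momentum and angular momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact limit on the transfer of energy, momentum or angular momentum
by an interaction of norm at most $\varepsilon$ that exchanges at most one quantum
at a time. For every number of quanta $n$ and every duration, the largest
probability of transfer is the square of a single extremal entire function, and we
construct an interaction that attains it. A certain transfer takes the time
$s_n\hbar/\varepsilon$ at best, where $s_1=\pi/2$, $s_2=\sqrt3\,\pi/2$, $s_3$ is
given by elliptic integrals, and $s_n-n$ is of exact order $n^{1/3}$. The
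previously proposed time $\hbar/\varepsilon$ per quantum is therefore never
reached, although it is the correct limit for many quanta. The sharp quantum
impulse equation and the position representation of the optimal force are also
given.
\end{abstract}
\maketitle

\section{Introduction}

Quantum mechanics limits how fast a physical process can run. The inequality of
Mandelstam and Tamm \cite{MT} was the first statement of this kind. Its descendants
are now used in optimal control \cite{Caneva}, in the study of particle and
information transport \cite{Hamazaki,VKS,CLY}, and in the theory of quantum
batteries \cite{GSR,Jad,Sun,Romero}.

For the exchange of energy and momentum, Georgiev \cite{Georgiev} proposed a
shortest duration $\hbar/\varepsilon$, with $\varepsilon$ a constant energy. He
associated with it a power $P=\varepsilon\varpi$, a force $F=\varepsilon\kappa$ and
an impulse $J=(\hbar/\varepsilon)F$, where $\hbar\varpi$ and $\hbar\kappa$ are the
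exchanged quanta. These relations rest on a postulated plane-wave state, and the
value and uniqueness of $\varepsilon$ were left open. Multiplying a Hamiltonian by a
constant divides all durations by that constant. In standard quantum mechanics
$\varepsilon$ must therefore refer to the interaction, and we take it to be a bound
on its operator norm. With this reading, the inequality $|P|\le\varepsilon\varpi$ is
a theorem of Gyhm, \v{S}afr\'anek and Rosa \cite{GSR}. It implies that $n$ quanta
need at least the time $n\hbar/\varepsilon$.

A bound on the instantaneous rate does not determine the shortest duration. That
duration is known for one quantum \cite{MT} and for two quanta in a three-level
ladder \cite{Boscain,KGB,Chernova}. Longer ladders have been treated for static
couplings \cite{Yung}, and numerically under the stronger condition that the squared
couplings sum to at most $\varepsilon^2$ \cite{Stepanenko}, which gives about
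$1.13\,n\hbar/\varepsilon$. The recent charging limits \cite{Jad,Sun,Romero}
concern particular models or other constraints. To our knowledge, the exact
duration and the exact transfer probability have not been found for any $n\ge3$.

The present article determines both, for all $n$ and for arbitrary Hilbert spaces.
The upper bound is a continuous-time form of the polynomial method \cite{Beals}.
It uses constrained Chebyshev polynomials \cite{LSV} and Levitan's periodization
\cite{Akhiezer}. The main work is to show that this bound is attained. Quantum
signal processing \cite{LYC} realizes bounded polynomials as transition amplitudes,
but it does not provide a process that climbs a ladder one level at a time. We
build such a process from pairs of polynomials that are dual in the manner of
de~Boor and Saff \cite{dBS}.

Section~\ref{sec:gen} fixes the setting. Section~\ref{sec:main} states the result
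and derives the upper bound together with its consequences.
Section~\ref{sec:opt} constructs the optimal interaction and works out examples.
Section~\ref{sec:con} gives a summary.

\section{Generalities}\label{sec:gen}

\subsection{Classical observables}

Let a classical particle move in a potential with $|V(x,t)|\le\varepsilon$ that
contains only wave numbers up to $\kappa$. Bernstein's inequality \cite{Boas}
gives $|F|\le\varepsilon\kappa$. An impulse $J=n\hbar\kappa$ thus requires
\begin{equation}\label{eq:classical}
t\ge J/(\varepsilon\kappa)=n\hbar/\varepsilon .
\end{equation}
Equality holds for the wave $V=\varepsilon\sin\kappa[x_c(t)-x]$ that follows the
trajectory $x_c(t)$. Any excess over \eqref{eq:classical} is a quantum effect.

\subsection{Quantum observables}

Let $\hat A$ be self-adjoint, with spectral projections $\hat\Pi_{\le a}$ and
$\hat\Pi_{>a}$. It may be the energy of a subsystem or a component of its momentum
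or angular momentum. The Hamiltonian is $\hat H_0(t)+\hat V(t)$. We ask only that
the propagator $\hat U_0(t)$ of $\hat H_0$ commute with these projections, so
$\hat H_0$ may be arbitrarily strong and may act on spins, other particles or an
environment. The interaction is self-adjoint, measurable in time, and obeys
\begin{equation}\label{eq:V}
\|\hat V(t)\|\le\varepsilon,\qquad
\hat\Pi_{>a+q}\hat V(t)\hat\Pi_{\le a}=0\quad\text{for all }a .
\end{equation}
The second condition says that one action of $\hat V$ transfers at most the quantum
$q$. Both conditions also hold for $\hat U_0^\dagger\hat V\hat U_0$, so we work in
the interaction picture, with propagator $\hat U(t)$.

An increase of $\hat A$ by more than $(n-1)q$ needs at least $n$ quanta. With
$s=\varepsilon t/\hbar$, the largest probability of such an increase is
\begin{equation}\label{eq:Pn}
\mathcal P_n(s)=\sup\big\|\hat\Pi_{>a+(n-1)q}\,\hat U(t)\,\hat\Pi_{\le a}\big\|^2 ,
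\end{equation}
where the supremum runs over all systems that obey \eqref{eq:V}.

\section{Duration of energy and momentum transfer}\label{sec:main}

Our main result is the following. For each $n\ge1$ there is a monic polynomial
$Q_n$ of degree $n-1$ with positive coefficients, defined in \eqref{eq:h} and
\eqref{eq:ode} below, such that
\begin{equation}\label{eq:main}
\mathcal P_n(s)=\sin^2\theta_n(s),\qquad
\theta_n(s)=\int_0^s\frac{z^{n-1}\,\dd z}{\sqrt{Q_n(z^2)}},\qquad 0\le s\le s_n .
\end{equation}
Here $s_n$ is defined by $\theta_n(s_n)=\pi/2$, and $\mathcal P_n=1$ for $s\ge s_n$.
The supremum is attained, already in a ladder of $n+1$ levels. Hence the shortest
duration of a certain transfer is exactly $s_n\hbar/\varepsilon$. It satisfies
\begin{equation}\label{eq:sn}
n+\tfrac14n^{1/3}<s_n\le j'_{n,1}=n+0.8086\ldots n^{1/3}+O(n^{-1/3}),
\end{equation}
where $j'_{n,1}$ is the first positive maximum point of the Bessel function $J_n$.
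In this section we prove ``$\le$'' in \eqref{eq:main} and the estimate
\eqref{eq:sn}. Equality in \eqref{eq:main} is proved in Sec.~\ref{sec:opt}.

\subsection{The extremal amplitude}\label{sec:ext}

Let $\mathcal B_n$ be the set of entire functions with
$|g(z)|\le\ee^{|\mathrm{Im}\,z|}$ and $g(z)=O(z^n)$ at the origin. The first
condition is equivalent to exponential type at most one together with $|g|\le1$ on
the real axis \cite{Boas}.

Take unit vectors $\psi$ and $\psi'$ in the ranges of $\hat\Pi_{\le a}$ and
$\hat\Pi_{>a+(n-1)q}$. Replace $\hat V$ by $(z/s)\hat V$ and let $g(z)$ be the
resulting amplitude $\langle\psi'|\hat U(t)|\psi\rangle$. The Dyson series shows that
$g$ is entire. By \eqref{eq:V}, its terms of order below $n$ vanish. The logarithm
of the norm of the evolving state grows at a rate at most
$|\mathrm{Im}\,z|\varepsilon/(s\hbar)$. Thus $g\in\mathcal B_n$, and
\begin{equation}\label{eq:poly}
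\mathcal P_n(s)\le\sup_{g\in\mathcal B_n}|g(s)|^2 .
\end{equation}

We evaluate this supremum through trigonometric polynomials. Let $\mathcal T_m$ be
the span of $\ee^{\ii l\alpha}$ with $l=-m,-m+2,\dots,m$. Its elements are the
functions $\cos^m\!\alpha\;p(\tan\alpha)$ with $\deg p\le m$. Put
$\xi=\sin^2\alpha$ and $N=n+2M-1$, where $M\ge1$. Among the functions
$\cos\alpha\,\sin^n\!\alpha\;p(\xi)$ with $p$ monic of degree $M-1$, take the one of
least maximum modulus. By Chebyshev's alternation theorem \cite{Akhiezer}, a
multiple $\Phi\in\mathcal T_N$ of it satisfies
\begin{equation}\label{eq:Phi}
|\Phi|\le1,\qquad \Phi(\alpha_i)=(-1)^{i-1},\qquad
0<\alpha_1<\dots<\alpha_M<\pi/2 .
\end{equation}
Write $\xi_i=\sin^2\alpha_i$ and $D(\xi)=\prod_{i=1}^M(1-\xi/\xi_i)$. The $\alpha_i$
are interior extrema, so a count of degrees gives
\begin{equation}\label{eq:pell}
\Phi'=\mathrm{const}\cdot\sin^{n-1}\!\alpha\;D(\xi),\qquad
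1-\Phi^2=D(\xi)^2\times(\text{polynomial of degree }n-1\text{ in }\xi).
\end{equation}
In particular, $\Phi$ increases from $0$ to $1$ on $[0,\alpha_1]$.

Let $G\in\mathcal T_N$ satisfy $|G|\le1$ and $G=O(\alpha^n)$. Then
$G=\sin^n\!\alpha\,\cos^{2M-1}\!\alpha\;p(\tan\alpha)$ with $\deg p\le2M-1$.
Interpolate $p$ at the $2M$ nodes $\pm\tan\alpha_i$. For $|\alpha|<\alpha_1$, the
Lagrange basis polynomials of the nodes $\pm\tan\alpha_i$ have the sign
$(-1)^{i-1}$. The polynomial belonging to $\Phi$ has these signs at the nodes, and
it has the largest allowed modulus there. Hence
\begin{equation}\label{eq:lagr}
|G(\alpha)|\le\Phi(\alpha),\qquad 0\le\alpha\le\alpha_1 .
\end{equation}

The functions $f^{(N)}(z)=\Phi(z/N)$ lie in $\mathcal B_n$. Along a subsequence
$M\to\infty$ they converge locally uniformly to some $f_n\in\mathcal B_n$, and
$N\alpha_1$ tends to some $s_n\in[0,\infty]$. For $g\in\mathcal B_n$ and $N>2n$, set
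\begin{equation}
G(\alpha)=\sum_{l\in\mathbb Z}(-1)^{lN}g\big((N-2n)(\alpha+l\pi)\big)
\left(\frac{\sin\alpha}{\alpha+l\pi}\right)^{2n}.
\end{equation}
This function has exponential type at most $N$ and obeys
$G(\alpha+\pi)=(-1)^NG(\alpha)$, so $G\in\mathcal T_N$. It is $O(\alpha^n)$. It is
bounded by one, because $\sum_l\sin^2\alpha/(\alpha+l\pi)^2=1$. Finally,
$G(s/N)\to g(s)$. Therefore \eqref{eq:lagr} gives $|g(s)|\le f_n(s)$ for $0\le s<s_n$.

If $s_n$ were infinite, the choice $g=\sin^n(z/n)$ would force the nondecreasing
function $f_n$ to equal one on $[n\pi/2,\infty)$. This is impossible for an entire
function with $f_n(0)=0$. So $s_n$ is finite, $f_n$ increases strictly from $0$ to
$1$ on $[0,s_n]$, and
\begin{equation}\label{eq:extremal}
\max_{g\in\mathcal B_n}|g(s)|=f_n(s),\qquad 0\le s\le s_n .
\end{equation}
This also shows that $f_n$ and $s_n$ do not depend on the subsequence.

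\subsection{Equation for the amplitude}

Put $u=N^2\sin^2(z/N)$, which tends to $z^2$. By \eqref{eq:pell}, the function
$u^{n-1}/(\partial_zf^{(N)})^2$ is a positive multiple of $D(u/N^2)^{-2}$. Its product
with $1-(f^{(N)})^2$ is a polynomial in $u$ of degree $n-1$. That polynomial is
monic, since $(\partial_zf^{(N)}/f^{(N)})^2\to-1$ as $z\to\ii\infty$. The zeros of
$D(u/N^2)$ lie in $u\ge N^2\xi_1$, and $N^2\xi_1\to s_n^2$. By Hurwitz's theorem,
$f_n'(z)/z^{n-1}$ has no zeros in $|z|<s_n$. In that disk we may expand
\begin{equation}\label{eq:h}
\frac{z^{2n-2}}{f_n'(z)^2}=\sum_{l\ge0}h_lz^{2l},\qquad h_0>0,
\end{equation}
and the $h_l$ are limits of the corresponding coefficients at finite $N$. Since
$f_n^2=O(z^{2n})$, the limiting polynomial consists of the first $n$ terms:
\begin{equation}\label{eq:ode}
z^{2n-2}\big(1-f_n^2\big)=Q_n(z^2)\,f_n'^2,\qquad
Q_n(z^2)=\sum_{l=0}^{n-1}h_lz^{2l},\qquad h_{n-1}=1 .
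\end{equation}
The remaining terms sum to $z^{2n-2}(f_n/f_n')^2$, and therefore $h_n=1/n^2$.

Two further properties pass to the limit. The coefficients of $D^{-2}$ are a
convolution of geometric sequences, so $h_l$ is log-concave. The series
$(1-\xi/\xi_1)^2D^{-2}$ has nonnegative coefficients, so $h_ls_n^{2l}$ is convex in
$l\in\mathbb Z$, where $h_l=0$ for $l<0$. As $h_0>0$, this convex sequence is strictly
increasing for $l\ge-1$. Hence all $h_l$ with $l\ge0$ are positive, and $s_n>n$.

Integration of \eqref{eq:ode} gives $f_n=\sin\theta_n$. Together with
\eqref{eq:poly} and \eqref{eq:extremal}, this proves ``$\le$'' in \eqref{eq:main}.

The bound extends to initial states that are not confined to $\hat A\le a$. Let
$\mathcal P_{\rm in}$ be the initial probability of $\hat A>a$, and
$\mathcal P_{\rm out}$ the final probability of $\hat A>a+(n-1)q$. The ranges of
$\hat\Pi_{\le a}$ and $\hat U^\dagger\hat\Pi_{>a+(n-1)q}\hat U$ make an angle of at
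least $\pi/2-\theta_n(s)$. The triangle inequality for angles, applied to the state
or to a purification of it, yields
\begin{equation}\label{eq:angle}
\arcsin\sqrt{\mathcal P_{\rm out}}-\arcsin\sqrt{\mathcal P_{\rm in}}\le\theta_n(s),
\qquad s\le s_n .
\end{equation}

\subsection{Impulse-momentum theorem, power and torque}

We now prove \eqref{eq:sn}. The successive maxima of $|J_n|$ decrease
\cite{Watson}, so $J_n(z)/J_n(j'_{n,1})$ belongs to $\mathcal B_n$. Then
\eqref{eq:extremal} gives $s_n\le j'_{n,1}$. The expansion of $j'_{n,1}$ is
classical \cite{Watson}.

For the lower bound put $\nu_m=h_{n-1+m}n^{2m}$. We have $\nu_0=\nu_1=1$, so
log-concavity gives $\nu_m\le1$. Equations \eqref{eq:h} and \eqref{eq:ode} read
\begin{equation}
\frac{f_n^2}{f_n'^2}=\sum_{m\ge1}\nu_m\Big(\frac zn\Big)^{2m},\qquad
\frac{1-f_n^2}{f_n'^2}=\sum_{m\le0}\nu_m\Big(\frac zn\Big)^{2m}.
\end{equation}
Call these sums $S_+$ and $S_-$ at $z=n<s_n$. The logarithmic derivative of their
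ratio at that point gives
\begin{equation}
\frac1{S_+}\sum_{m\ge1}\big(m-\tfrac12\big)\nu_m+
\frac1{S_-}\sum_{m\le0}\big(|m|+\tfrac12\big)\nu_m
=\frac{n\,(S_++S_-)}{S_-\sqrt{S_+}} .
\end{equation}
A density on the half-line with height at most one and mass $S$ has first moment
at least $S^2/2$. The left side is therefore at least $(S_++S_-)/2$, and so
$S_-\sqrt{S_+}\le2n$.

Let $\gamma=s_n^2/n^2-1$. The convex sequence $\nu_m(1+\gamma)^m$ lies above the line
through its values at $m=0$ and $m=1$, which is $1+m\gamma$. Consequently
\begin{equation}
S_+\ge\sum_{m\ge1}\frac{1+m\gamma}{(1+\gamma)^m}>\frac2\gamma,\qquad
S_-\ge\sum_{0\le m\le1/\gamma}(1-m\gamma)(1+\gamma)^m
\ge\sum_{0\le m\le1/\gamma}(1-m^2\gamma^2)\ge\frac2{3\gamma}.
\end{equation}
It follows that $\gamma>(2/9)^{1/3}n^{-2/3}>\frac9{16}n^{-2/3}$. This implies the
lower bound in \eqref{eq:sn}.

Suppose now that $n$ quanta are delivered with certainty in the time $t$. Let
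$\bar P$, $\bar F$ or $\bar\tau$ denote $nq/t$ for $q=\hbar\varpi$, $\hbar\kappa$ or
$\hbar$, respectively. Then the impulse $J=n\hbar\kappa$ and the mean power, force
and torque obey
\begin{equation}\label{eq:impulse}
J\ge s_n\frac\hbar\varepsilon\bar F,\qquad
\bar P\le\frac n{s_n}\varepsilon\varpi,\qquad
\bar F\le\frac n{s_n}\varepsilon\kappa,\qquad
\bar\tau\le\frac n{s_n}\varepsilon .
\end{equation}
All four are equalities for the fastest process. They are the sharp forms of the
relations proposed in Ref.~\cite{Georgiev}. The factor $n/s_n$ is always below one,
and its deficit is of exact order $n^{-2/3}$.

\section{Fastest transfer: Definite initial value}\label{sec:opt}

We fix $n$ and $M$ and construct a process of $N$ steps whose transfer amplitude is
exactly $\Phi(\alpha)$, where $\alpha$ is the value of $s$ spent on one step. The
limit $M\to\infty$ is taken in Sec.~\ref{sec:evol}.

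\subsection{Interpolating pairs}

Let $0\le j\le n$, $-1\le r\le2M$ and $\tilde r=2M-1-r$. A \emph{pair at} $(j,r)$
consists of two real functions
\begin{equation}\label{eq:pair}
y=\sin^j\!\alpha\;Y,\qquad\tilde y=\sin^{n-j}\!\alpha\;\tilde Y,\qquad
\tilde y(\alpha_i)=\Phi(\alpha_i)\,y(\alpha_i)\quad(i=1,\dots,M),
\end{equation}
where $Y\in\mathcal T_r$ and $\tilde Y\in\mathcal T_{\tilde r}$ are even and
$\mathcal T_{-1}=\{0\}$. Up to a constant, $y$ will be the amplitude of level $j$
after $j+r$ steps. Write the coefficient of $\ee^{\ii(j+r)\alpha}$ in $y$ as
$\ii^{-j}L$, and that of $\ee^{\ii(n-j+\tilde r)\alpha}$ in $\tilde y$ as
$\ii^{j-n}\tilde L$.

The function $Y$ equals $p(\xi)$ for even $r$ and $\cos\alpha\;p(\xi)$ for odd $r$,
with $\deg p\le\lfloor r/2\rfloor$. The number $L$ is a positive multiple of
$(-1)^{\lfloor r/2\rfloor}$ times the coefficient of $\xi^{\lfloor r/2\rfloor}$ in
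$p$. The same holds with tildes.

Let $0\le r\le2M-1$. Then $\lfloor r/2\rfloor+\lfloor\tilde r/2\rfloor=M-1$, so
\eqref{eq:pair} imposes $M$ conditions on $M+1$ unknowns and has a nonzero solution.
In any nonzero solution both $p$ and $\tilde p$ are nonzero, because neither can
vanish at $M$ points without vanishing identically. Moreover
$(-1)^{i-1}p\tilde p(\xi_i)\ge0$, and not all of these values are zero. The
coefficient of $\xi^{M-1}$ in $p\tilde p$ equals
$\sum_ip\tilde p(\xi_i)/\prod_{l\ne i}(\xi_i-\xi_l)$, and so it has the strict sign
$(-1)^{M-1}$. Hence $L\tilde L>0$ for every nonzero pair. The pair is therefore
unique up to a factor, and
\begin{equation}
\rho_{j,r}=L/\tilde L>0 .
\end{equation}
At $r=-1$ the pair is a multiple of $(0,\sin^{n-j}\!\alpha\,D)$, and we set
$\rho_{j,-1}=0$. At $r=2M$ it is a multiple of $(\sin^j\!\alpha\,D,0)$, and we set
$1/\rho_{j,2M}=0$.

We use two normalizations. The pair $(y_{j,r},\tilde y_{j,r})$ has $\tilde L=1$ and is
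defined for $r\le2M-1$. The pair $(v_{j,r},\tilde v_{j,r})$ has $L=1$ and is defined
for $r\ge0$. Where both exist, the first is $\rho_{j,r}$ times the second.

Call $(j,r)$ a \emph{cell} if $0\le j\le n-1$ and $0\le r\le2M-1$. For every cell,
\begin{equation}\label{eq:rot}
\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}
\begin{pmatrix}y_{j,r}\\y_{j+1,r-1}\end{pmatrix}
=\mu_{j,r}\begin{pmatrix}v_{j,r+1}\\v_{j+1,r}\end{pmatrix},\qquad
\mu_{j,r}=\tfrac12(\rho_{j,r}+\rho_{j+1,r-1})>0,
\end{equation}
and the same equation holds with tildes. Indeed, the rotation preserves the
conditions at the $\alpha_i$, and its outputs have the required parities and orders
of vanishing at $\alpha=0$. In both outputs with tildes the top frequency cancels,
because both inputs have $\tilde L=1$. The outputs are thus pairs at $(j,r+1)$ and
$(j+1,r)$, and both have $L=\mu_{j,r}$.

The rotation also preserves the determinant
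$y_{j,r}\tilde y_{j+1,r-1}-y_{j+1,r-1}\tilde y_{j,r}$. Comparing coefficients of
$\ee^{\ii N\alpha}$ gives $2/\mu_{j,r}=1/\rho_{j,r+1}+1/\rho_{j+1,r}$. Hence
\begin{equation}\label{eq:mu}
\mu_{j,r}\,\mu_{j,r+1}=\rho_{j,r+1}\,\rho_{j+1,r},\qquad0\le r\le2M-2 .
\end{equation}

\subsection{Weights and their balance}

For a polynomial $X(\xi)$, let $\Lambda[X]$ be the coefficient of $\xi^{n-1}$ in the
Taylor series of $X/[(1-\xi)D^2]$. We give each cell the weight
\begin{equation}\label{eq:w}
w_{j,r}=\frac{\Lambda[y_{j,r}^2]}{\mu_{j,r}^2}-\Lambda[v_{j+1,r}^2]
=\Lambda[v_{j,r+1}^2]-\frac{\Lambda[y_{j+1,r-1}^2]}{\mu_{j,r}^2}.
\end{equation}
The two forms agree because a rotation preserves length.

We first show that putting tildes on all functions in \eqref{eq:w} gives $-w_{j,r}$.
Denote the inputs of \eqref{eq:rot} by $(y_-,y_+)$ and the outputs by $(y_-',y_+')$,
and consider
\begin{equation}
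Z=\big(y_-^2+\tilde y_-^2-2\Phi y_-\tilde y_-\big)
-\big(y_+'^2+\tilde y_+'^2-2\Phi y_+'\tilde y_+'\big).
\end{equation}
This is a polynomial in $\xi$ of degree at most $N$. Each bracket has the form
$(\tilde y-\Phi y)^2+(1-\Phi^2)y^2$, so it has a double zero at every $\xi_i$. At
$\alpha=\pi/2$ the two brackets coincide. Therefore $Z/[(1-\xi)D^2]$ is a polynomial
of degree at most $n-2$, and $\Lambda[Z]=0$. The terms that contain $\Phi$ are
$O(\xi^n)$ and do not contribute to $\Lambda$. We obtain
\begin{equation}\label{eq:dual}
\mu_{j,r}^2w_{j,r}=\Lambda[y_-^2-y_+'^2]=\Lambda[\tilde y_+'^2-\tilde y_-^2],
\end{equation}
which is the claim.

Next, let $0\le j\le n$ and $0\le r\le2M-1$, with $(j,r)$ different from $(0,0)$ and
$(n,2M-1)$. Then the weights obey the balance equation
\begin{equation}\label{eq:balance}
\rho_{j,r}^2\big(w_{j,r}+w_{j-1,r+1}\big)
=\mu_{j,r-1}^2w_{j,r-1}+\mu_{j-1,r}^2w_{j-1,r},
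\end{equation}
where terms whose index is not a cell are zero. To see this, put
$\Gamma=\rho_{j,r}^2\Lambda[v_{j,r+1}^2]-\Lambda[y_{j,r-1}^2]$. Substitution of
\eqref{eq:w} and \eqref{eq:mu} gives
\begin{subequations}
\begin{align}
\rho_{j,r}^2w_{j,r}-\mu_{j,r-1}^2w_{j,r-1}&=\Gamma,
&&j\le n-1,\ r\ge1,\label{eq:ba}\\
\rho_{j,r}^2w_{j-1,r+1}-\mu_{j-1,r}^2w_{j-1,r}&=-\Gamma,
&&j\ge1,\ r\le2M-2.\label{eq:bb}
\end{align}
\end{subequations}
Equation \eqref{eq:ba} also holds at $r=0$, since $y_{\cdot,-1}=0$. It holds at $j=n$
too, where $\Gamma=0$ because the squares are $O(\xi^n)$. Adding the two equations
proves \eqref{eq:balance} for $j\ge1$, $r\le2M-2$.

By \eqref{eq:dual}, both equations hold in their stated ranges with $\Gamma$ replaced
by $-\tilde\Gamma$, where $\tilde\Gamma$ is formed from the functions with tildes.
In this version \eqref{eq:bb} extends to $r=2M-1$, since $\tilde v_{\cdot,2M}=0$, and
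to $j=0$, where $\tilde\Gamma=0$. This proves \eqref{eq:balance} for $j\le n-1$,
$r\ge1$. The two ranges cover all cases.

\subsection{Positivity of the weights}

The weights will become squared amplitudes, so we must show that $w_{j,r}>0$. On
$0<\alpha\le\pi/2$ introduce the Pr\"ufer angles
\begin{equation}
\phi=\arg(y_-+\ii y_+),\qquad\tilde\phi=\arg(\tilde y_+'+\ii\tilde y_-').
\end{equation}
For $r=0$ we have $y_+=0$ and $y_-=\rho_{j,0}(2\sin\alpha)^j$, so $\phi=0$. To pass
from $r$ to $r+1$ we rotate by $\alpha$ and multiply the two components by positive
constants. The latter operation acts on the angle as an increasing homeomorphism
that fixes the multiples of $\pi/2$. By induction, $(y_-,y_+)/\sin^j\!\alpha$ never
vanishes, and $\phi$ is continuous and nondecreasing from $0$ to $r\pi/2$.

In the same way, start at $r=2M-1$, where $\tilde y_-'=0$ and $\tilde y_+'>0$, and
descend using
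$\tilde y_++\ii\tilde y_-=\ee^{\ii\alpha}(\tilde y_+'+\ii\tilde y_-')$. We find that
$(\tilde y_+',\tilde y_-')/\sin^{n-j-1}\!\alpha$ never vanishes, and that $\tilde\phi$
is continuous and nondecreasing from $0$ to $\tilde r\pi/2$.

The functions $\Psi=2\phi+\alpha$ and $\tilde\Psi=2\tilde\phi+\alpha$ are strictly
increasing, and
\begin{equation}\label{eq:prufer}
y_-^2-y_+'^2=(y_-^2+y_+^2)\cos\alpha\cos\Psi,\qquad
\tilde y_+'^2-\tilde y_-^2=(\tilde y_+'^2+\tilde y_-'^2)\cos\alpha\cos\tilde\Psi .
\end{equation}
The determinant $y_-\tilde y_+-y_+\tilde y_-$ is a positive multiple of
$\cos\frac12(\Psi+\tilde\Psi)$, and it vanishes at the $M$ points $\alpha_i$. Since
$\frac12(\Psi+\tilde\Psi)$ increases from $0$ to $M\pi$, we must have
\begin{equation}\label{eq:count}
\Psi(\alpha_i)+\tilde\Psi(\alpha_i)=(2i-1)\pi .
\end{equation}
In particular, at least one of $\Psi(\alpha_1)$ and $\tilde\Psi(\alpha_1)$ is not
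less than $\pi/2$.

Suppose that $\tilde\Psi(\alpha_1)\ge\pi/2$. Then monotonicity and \eqref{eq:count}
give $\Psi(\alpha_i)\le(2i-\frac32)\pi$ for all $i$. The polynomial
$(y_-^2-y_+'^2)/(1-\xi)$ has degree at most $j+r$. By \eqref{eq:prufer} it has a zero
of order $j$ at the origin, and $r$ further zeros $\zeta_1<\dots<\zeta_r$ at the
points where $\Psi=(l-\frac12)\pi$. It is thus a positive multiple of
$\xi^j\prod_l(1-\xi/\zeta_l)$. The bound on $\Psi(\alpha_i)$ says that
$\zeta_l\ge\xi_{\lceil l/2\rceil}$. By \eqref{eq:dual}, $w_{j,r}$ is a positive
multiple of the coefficient of $\xi^{n-1-j}$ in
\begin{equation}
\prod_{l=1}^{r}\frac{1-\xi/\zeta_l}{1-\xi/\xi_{\lceil l/2\rceil}}\;
\prod_{l=r+1}^{2M}\frac1{1-\xi/\xi_{\lceil l/2\rceil}} .
\end{equation}
Each factor of the first product has constant term one and nonnegative Taylor
coefficients. The second product is not empty, and all its coefficients are
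positive. Hence $w_{j,r}>0$.

If instead $\Psi(\alpha_1)\ge\pi/2$, the same argument applies to the last expression
in \eqref{eq:dual}, with $n-j-1$ and $\tilde r$ in place of $j$ and $r$.

\subsection{Time evolution}\label{sec:evol}

Consider levels $j=0,\dots,n$ with $\hat A=a+jq$, each carrying a spin $\frac12$. Take
$\hat V=\ii\varepsilon\hat\Sigma$, where
\begin{equation}\label{eq:Sigma}
\hat\Sigma=\sum_{j=0}^{n-1}\Big(|j+1,\downarrow\rangle\langle j,\uparrow|
-|j,\uparrow\rangle\langle j+1,\downarrow|\Big).
\end{equation}
This interaction obeys \eqref{eq:V}. One step $\ee^{\alpha\hat\Sigma}$ applies the
rotation in \eqref{eq:rot} to the amplitudes of $|j,\uparrow\rangle$ and
$|j+1,\downarrow\rangle$. Between steps we rotate the spin of each level separately.
These rotations conserve $\hat A$ and belong to $\hat U_0$.

Start from $|0,\uparrow\rangle$. We claim that the rotations can be chosen
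independently of $\alpha$ so that the following holds after $m<N$ steps. Levels with
$r=m-j<0$ are empty. Up to a common positive constant, each level with
$0\le r\le2M-1$ carries the spinor
\begin{equation}\label{eq:before}
y_{j,r}(\alpha)\,\big(\sqrt{w_{j,r}},\ \sqrt{w_{j-1,r+1}}\big).
\end{equation}
This is true for $m=0$, because $y_{0,0}$ is constant. If it is true for $m$, then the
two amplitudes that enter a cell share the factor $\sqrt{w_{j,r}}$. By \eqref{eq:rot},
after the next step a level with new index $0\le r\le2M-1$ carries
\begin{equation}\label{eq:after}
v_{j,r}(\alpha)\,\big(\mu_{j,r-1}\sqrt{w_{j,r-1}},\ \mu_{j-1,r}\sqrt{w_{j-1,r}}\big).
\end{equation}
Levels with $r\ge2M$ never feed back into this range. By \eqref{eq:balance} and
$y_{j,r}=\rho_{j,r}v_{j,r}$, a rotation that does not depend on $\alpha$ turns
\eqref{eq:after} into \eqref{eq:before}. This proves the claim.

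After $N$ steps, level $n$ carries a constant multiple of $v_{n,2M-1}$. Since
$(\Phi,1)$ is a pair at $(n,2M-1)$, this is a multiple of $\Phi$. Amplitude enters the
range $r\ge2M$ only through the functions $v_{j,2M}$, which are proportional to
$\sin^j\!\alpha\,D$ and vanish at $\alpha_1$. So at $\alpha=\alpha_1$ the whole state
arrives at level $n$. As $\Phi(\alpha_1)=1$, the constant has modulus one. Putting
$\alpha=s/N$, we have an admissible process with transfer probability exactly
$\Phi(s/N)^2$. This tends to $f_n(s)^2$, which proves \eqref{eq:main}.

It remains to show that the limit is attained. In the interaction picture, with time
rescaled to $0\le\lambda\le1$, the process reads
$\partial_\lambda\psi=s\hat\Sigma_N(\lambda)\psi$. The matrices $\hat\Sigma_N$ do not
depend on $s$. They are real and antisymmetric, have norm at most one, and connect
only neighboring levels. These conditions define a compact convex set, so a
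subsequence has a weak-$*$ limit $\hat\Sigma_\infty(\lambda)$ with the same properties.
The solutions are uniformly Lipschitz, and the integral form of the equation shows
that they converge uniformly to the solution for $\hat\Sigma_\infty$. Thus one pulse,
stretched to the available time, is optimal for every $s\le s_n$. For $s>s_n$ we
switch it off at $s_n$.

For a given $s$ the spin is not needed. Write the component of $\psi$ on level $j$ as
$|\psi_j|e_j$, with measurable real unit vectors $e_j(\lambda)$. Put
$b_j=e_{j+1}\cdot\hat\Sigma_\infty e_j$ and $b_{-1}=b_n=0$. Then, almost everywhere,
\begin{equation}
\partial_\lambda|\psi_j|=s\big(b_{j-1}|\psi_{j-1}|-b_j|\psi_{j+1}|\big).
\end{equation}
This includes the set where $\psi_j=0$, because there the derivatives of both
$\psi_j$ and $|\psi_j|$ vanish almost everywhere. The same populations are therefore
produced by
\begin{equation}\label{eq:chain}
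\hat V=\ii\varepsilon\sum_{j=0}^{n-1}b_j\big(|j+1\rangle\langle j|-|j\rangle\langle j+1|\big).
\end{equation}
This is a compression of $\ii\varepsilon\hat\Sigma_\infty$ to orthonormal vectors, so
its norm is at most $\varepsilon$. For any prescribed $\hat H_0$, the interaction
$\hat U_0\hat V\hat U_0^\dagger$ attains the bound. States on the geodesic from
$|0\rangle$ to $\hat U^\dagger|n\rangle$ give equality in \eqref{eq:angle}.

\subsection{Position representation}

Let $\hat A=\hat p$ and $q=\hbar\kappa$. Level $j$ is now the momentum window
$(a+(j-1)q,\,a+jq]$, with projection $\hat\Pi_j$, and $\ee^{\ii\kappa\hat x}$ maps it
onto the next window. In \eqref{eq:chain} we replace $|j+1\rangle\langle j|$ by
$\ee^{\ii\kappa\hat x}\hat\Pi_j$. In the interaction picture, the optimal force
$\hat F=(\ii/\hbar)[\hat V,\hat p]$ then has the kernel
\begin{equation}
\langle x|\hat F|x'\rangle=2\varepsilon\kappa\cos\frac{\kappa(x+x')}2\;
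\frac{\sin\frac12\kappa(x-x')}{\pi(x-x')}\sum_{j=0}^{n-1}b_j\,
\ee^{\ii(a+jq)(x-x')/\hbar}.
\end{equation}
Using $\ee^{\ii\kappa(\hat x-\hat x_2)}$ instead takes the momentum from a second
particle and conserves the total. For torque one uses $\ee^{\ii\hat\vartheta}$, with
$\vartheta$ the azimuth, and the eigenprojections of $\hat l_z$.

If $\hat H_0$ may be chosen freely, a local potential comes arbitrarily close to the
bound. For a particle with spin $\frac12$, take the plane wave
\begin{equation}
\hat V=\varepsilon(\hat\sigma_y\cos\varphi-\hat\sigma_x\sin\varphi),\qquad
\varphi=\boldsymbol\kappa\cdot\boldsymbol r-\varpi t .
\end{equation}
At $\varpi=0$ this is \eqref{eq:Sigma} on the infinite ladder, and the additional
bonds leave \eqref{eq:before} and \eqref{eq:after} unchanged. With
$\hat S=\hat\sigma_x\cos\varphi+\hat\sigma_y\sin\varphi$, its power, force and torque
operators are
\begin{equation}
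\hat P=\partial_t\hat V=\varepsilon\varpi\hat S,\qquad
\hat{\boldsymbol F}=-\nabla\hat V=\varepsilon\boldsymbol\kappa\hat S,\qquad
\hat{\boldsymbol\tau}=\varepsilon(\boldsymbol r\times\boldsymbol\kappa)\hat S .
\end{equation}
Since $\hat S^2=1$, the values $\varepsilon\varpi$ and $\varepsilon\boldsymbol\kappa$ of
Ref.~\cite{Georgiev} appear here as eigenvalues. By \eqref{eq:impulse}, they cannot be
sustained throughout a transfer between definite levels.

\subsection{Example: one, two and three photons}

Let $\hat A$ be the energy of a field mode that starts in the vacuum, and let a source
of norm at most $\varepsilon$ add one photon at a time. The best probability of
creating at least $n$ photons is $f_n(s)^2$.

For $n=1$ we have $Q_1=1$, so $f_1=\sin s$ and $s_1=\pi/2$.

For $n=2$, write $Q_2=z^2+\omega^2$ with $\omega>0$. Then
$f_2=\sin(\sqrt{z^2+\omega^2}-\omega)$. This function is entire exactly when
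$\cos\omega=0$, and it then lies in $\mathcal B_2$. By \eqref{eq:extremal}, its leading
coefficient $1/(2\omega)$ must be as large as possible. Hence
\begin{equation}
f_2(s)=-\cos\sqrt{s^2+\pi^2/4},\qquad s_2=\sqrt3\,\pi/2 .
\end{equation}
This recovers the three-level time of Refs.~\cite{Boscain,KGB,Chernova}.

For $n=3$, Eq.~\eqref{eq:ode} shows that $f_3=\pm1$ at every zero of $Q_3(z^2)$.
These zeros are not real, because $Q_3$ has positive coefficients. They are not
imaginary, because $f_3$ is odd and real. So they are $\pm R\,\ee^{\pm\ii\beta}$ with
$0<\beta<\pi/2$. With $z=R\tan(\chi/2)$ and $k=\cos\beta$, differentiation confirms that
\begin{equation}\label{eq:theta3}
\theta_3=R\Big[\tan\frac\chi2\,\sqrt{1-k^2\sin^2\chi}
+\tfrac12\mathrm F(\chi,k)-\mathrm E(\chi,k)\Big],
\end{equation}
where $\mathrm F$ and $\mathrm E$ are the incomplete elliptic integrals. At
$z=R\,\ee^{\ii\beta}$ we have $\sin\chi=1/k$. In terms of the complete integrals,
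$\theta_3$ there equals
$\frac R2[\mathrm K-2\mathrm E+\ii(2\mathrm E'-\mathrm K')]$, and this must be an odd
multiple of $\pi/2$.

The imaginary part gives $\mathrm K'=2\mathrm E'$, which fixes $1-k^2\approx0.8261$ and
$\mathrm K'\approx2.321$. By Legendre's relation the real part is
$-\pi R/(2\mathrm K')$, so $R$ is an odd multiple of $\mathrm K'$. For $R=\mathrm K'$,
the function $\sin\theta_3$ is unchanged by continuation around the four branch
points and lies in $\mathcal B_3$. This choice has the largest leading coefficient
$1/(3R^2)$, and so $R=\mathrm K'$. Solving $\theta_3=\pi/2$ with the series in $k^2$
for \eqref{eq:theta3} gives $s_3\approx3.825$. As it must, this lies below the value
$3.854$ reported for four levels under the stronger constraint of
Ref.~\cite{Stepanenko}.

\section{Conclusion}\label{sec:con}

For interactions of norm at most $\varepsilon$ that exchange one quantum at a time,
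Eq.~\eqref{eq:main} gives the largest probability of transferring $n$ quanta in any
given time, and the interaction \eqref{eq:chain} attains it. The shortest certain
transfer lasts $s_n\hbar/\varepsilon$. This replaces the duration proposed in
Ref.~\cite{Georgiev}, and the bound $n\hbar/\varepsilon$ that follows from
Ref.~\cite{GSR}, by the exact value. The delay relative to the classical limit grows
as $n^{1/3}\hbar/\varepsilon$, and no operation that conserves the transferred
quantity can remove it.

The energy $\varepsilon$ is here a property of the interaction, and no new constant
of nature is needed. Unbounded interactions are not covered. For $n\ge4$ the
polynomial $Q_n$ is determined by the limit of the Chebyshev problem \eqref{eq:Phi},
but we have no closed form for it. Whether $(s_n-n)/n^{1/3}$ converges, and to what
value, remains open.

\end{document}
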